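\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\E{\mathbb{E}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\sech{\operatorname{sech}}
\def\bx{\bm{\xi}}
\def\bh{\bm{h}}
\def\bs{\bm{\sigma}}
\def\m{\mathbf{m}}
\def\n{\mathbf{n}}
\def\one{\mathbf{1}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\aP{\alpha_{\rm PSB}}

\begin{document}

\title{Rigorous phase diagram of unsupervised learning with prior knowledge:\\ two hidden neurons versus three or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replica calculations predict that a restricted Boltzmann machine with two correlated hidden neurons learns in two continuous steps, breaking first the reverse symmetry and then the permutation symmetry. We prove this for the Bayes-optimal student at every temperature and every correlation $0<|q|<1$. We derive an exact equation for the second threshold and show that no estimator can tell the two receptive fields apart below it. The mean-field recursion reaches the optimal overlap from every positive definite initial condition, so there is no hard phase. We then prove that this picture fails for every larger network. With $K\ge3$ hidden neurons, correlation $(K-1)^{-2}<q<(K-1)^{-1}$ and low temperature, the permutation symmetry breaks discontinuously, and the hard phase spans a range of data sizes that is exponentially wide in the squared inverse temperature.
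\end{abstract}

\maketitle

A network that learns correlated features from unlabeled data has two tasks. It must find what the features share, and it must tell them apart. Each task needs a minimal amount of data, and the order of the associated phase transition matters. At a discontinuous transition, the information can be present in the data long before iterative learning is able to reach it. The restricted Boltzmann machine (RBM) in the teacher-student setting is a standard model in which to ask these questions~\cite{Huang17,Barra17,HWH}.

Hou and Huang~\cite{HH} studied a binary RBM with two hidden neurons whose student knows the correlation between the receptive fields (RFs). Assuming replica symmetry, they found a random guess (RG) phase, a phase with spontaneous breaking of the reverse symmetry (SSB), and a phase with permutation symmetry breaking (PSB). They obtained the first threshold from a linear instability. The second threshold and the continuity of both transitions came from numerical solutions. Th\'eriault, Tosello and Tantari~\cite{TTT} extended the replica equations and the first instability to any finite number of hidden neurons. Xu, Krzakala and Zdeborov\'a~\cite{XKZ} analyzed likelihood training rigorously on spiked covariance data, which they relate to a teacher with orthogonal RFs. Variational formulas for low-rank estimation are also rigorous~\cite{Miolane,CMX}, but they do not say which stationary point wins or how many transitions there are. To our knowledge, the phase diagram of Ref.~\cite{HH} has remained unproved, and so has the order of PSB in larger correlated networks.

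Here, we determine the whole phase diagram for two correlated hidden neurons, including the PSB threshold, without any Ansatz. The main new ingredients are a set of inequalities for a two-spin Gaussian channel and a sign relation between the two layers of the RBM. We then show that two is the largest number of hidden neurons for which PSB is always continuous.

The teacher has $N$ visible and $K$ hidden neurons, all taking values $\pm1$, with joint distribution
\begin{equation}\label{rbm}
P(\bs,h|\bx)\propto\exp\Big(\frac{\beta}{\sqrt N}\,\bs^\top\bx h\Big).
\end{equation}
The columns $\bx^1,\dots,\bx^K$ of $\bx$ are the RFs. Its rows are drawn independently from a prior $P_0$ on $\{\pm1\}^K$, which has full support and is invariant under permutations and global reversal. The covariance of a row is therefore $Q=(1-q)I+q\one\one^\top$. An example is $P_0\propto\exp(J_0\sum_{\mu<\nu}\xi^\mu\xi^\nu)$, which for $K=2$ is the prior of Ref.~\cite{HH}. The student knows $\beta$ and $P_0$, receives $M=\lfloor\alpha N\rfloor$ independent samples $\D=\{\bs^a\}$, and draws its weights from the exact posterior. We let $N\to\infty$ with all other parameters fixed.

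The limit is described by a single-site problem. A vector $w^*\sim\nu$ is observed as $S^{1/2}w^*+z$, where $S\succeq0$ and $z$ is standard Gaussian. With $\langle\cdot\rangle$ the posterior average, define
\begin{align}
\psi_\nu(S)&=\E\ln\sum_w\nu(w)e^{w^\top Sw^*+w^\top S^{1/2}z-w^\top Sw/2},\nonumber\\
\Gamma_\nu(S)&=\E\,\langle w\rangle\langle w\rangle^\top,\\
\psi^*_\nu(\m)&=\sup_{S\succeq0}\big[\tfrac12S\cdot\m-\psi_\nu(S)\big].\nonumber
\end{align}
The dot is the entrywise inner product, and $|\cdot|$ will denote its norm. The subscript $0$ refers to $P_0$, and the subscript $h$ to $P_h(h)\propto e^{\beta^2h^\top Qh/2}$. In the Supplemental Material we deduce from Ref.~\cite{CMX} that
\begin{gather}
\lim_{N\to\infty}\frac1N\E\ln\big[2^{NM}P(\D)\big]=\max_{\m,\n\succeq0}\Phi(\m,\n),\label{free}\\
\Phi=\tfrac12\alpha\beta^2\,\m\cdot\n-\psi_0^*(\m)-\alpha\psi_h^*(\n).\nonumber
\end{gather}
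For $K=2$, the quantity $-\beta f$ of Ref.~\cite{HH} is Eq.~(\ref{free}) plus $\alpha\beta^2$. The associated recursion is
\begin{equation}\label{se}
\m\mapsto\T(\m)=\Gamma_0\big(\alpha\beta^2\,\Gamma_h(\beta^2\m)\big).
\end{equation}
It is the state evolution of Bayes-optimal message passing~\cite{LKZ}. Following that work, we speak of a \emph{hard phase} when Eq.~(\ref{se}), started from a small positive definite overlap, fails to reach a maximizer of $\Phi$.

Take $K=2$ first. Reversing $\bx^2$ changes the sign of $q$, so we assume $0<q<1$. Let $\bx_\pm=(\bx^1\pm\bx^2)/2$ be the common part and the difference of the RFs. Put $\lambda=4\beta^2$, $t=\tanh(\beta^2q)$, $p_\pm=(1\pm q)/2$ and $\pi_\pm=(1\pm t)/2$. For $\nu=p$ or $\pi$ and $a,b\ge0$, define
\begin{equation}\label{gam}
\begin{gathered}
\Gamma^\nu_+(a,b)=\E_0\frac{A^2\sinh^2x}{Z},\quad
\Gamma^\nu_-(a,b)=\E_0\frac{B^2\sinh^2y}{Z},\\
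Z=A\cosh x+B\cosh y,
\end{gathered}
\end{equation}
where $A=\nu_+e^{-a/2}$, $B=\nu_-e^{-b/2}$, and $\E_0$ averages over independent centered Gaussians $x,y$ of variances $a,b$. For an overlap matrix with diagonal entries $m_++m_-$ and off-diagonal entry $r=m_+-m_-$, the fixed-point equation of Eq.~(\ref{se}) becomes
\begin{subequations}\label{fp}
\begin{align}
m_\pm&=\Gamma^p_\pm(\alpha\lambda n_+,\alpha\lambda n_-),\\
n_\pm&=\Gamma^\pi_\pm(\lambda m_+,\lambda m_-).
\end{align}
\end{subequations}
The instability of the RG phase found in Ref.~\cite{HH} is at
\begin{equation}\label{ac}
\alpha_c=\frac{1}{\beta^4(1+q)^2(1+t)^2}.
\end{equation}
For $\alpha>\alpha_c$, we show that Eq.~(\ref{fp}) has exactly one solution with $m_-=n_-=0$ and $m_+>0$. Write $m^0,n^0$ for its $+$ components. The second threshold is given by
\begin{gather}
\alpha\lambda^2\,\chi_p(\alpha\lambda n^0)\,\chi_\pi(\lambda m^0)=1,\label{psb}\\
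\chi_\nu(a)=\E\,\frac{\nu_-^2}{\nu_-+\nu_+e^{-a/2}\cosh(\sqrt a\,z)}.\nonumber
\end{gather}

\textit{Theorem 1.}---Let $K=2$, $\beta>0$ and $0<q<1$. Let $(m_+,m_-)$ be the largest solution of Eq.~(\ref{fp}), and $\m_*$ the corresponding matrix.

(i) Equation~(\ref{psb}) has exactly one root $\aP$ in $(\alpha_c,\infty)$. We have $m_+>0$ if and only if $\alpha>\alpha_c$, and $m_->0$ if and only if $\alpha>\aP$. Both are continuous in $\alpha$, are analytic away from the two thresholds, and leave zero linearly.

(ii) For every $\alpha>0$, the recursion~(\ref{se}) converges to $\m_*$ from every positive definite matrix, and $(\m_*,\Gamma_h(\beta^2\m_*))$ is the only maximizer of $\Phi$.

(iii) If $\bx'$ is a posterior sample, then $\bx^\top\bx'/N\to\m_*$ in probability, up to a global reversal and an exchange of the two columns of $\bx'$. Moreover,
\begin{equation}\label{opt}
\lim_{N\to\infty}\ \sup_{\bm e}\ \E\,\frac{|\bm e\cdot\bx_\pm|}{\sqrt N}=\sqrt{m_\pm},
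\end{equation}
where $\bm e$ ranges over all unit vectors that are functions of $\D$.

(iv) We have $r>q$ for all $\alpha\ge\aP$, and
\begin{equation}\label{bounds}
\frac{1}{4(1-q)(1-t)}<\beta^4\aP<\frac{1}{(1-q)^2(1-t)^2}.
\end{equation}
As $q\to1$ at fixed $\beta$,
\begin{equation}\label{asym}
(1-q)\,\aP\to\frac{1}{2\beta^4(1-\tanh\beta^2)\,\E\sech^2(\beta z)}.
\end{equation}

By Eq.~(\ref{opt}), both thresholds bind every learning rule, with or without the prior. In particular, a student whose two RFs differ below $\aP$, as in the intermediate prior-free phase of Refs.~\cite{HWH,HH}, has no overlap there with the teacher's difference $\bx_-$. Part (iv) also shows that $r$ does not return to $q$ at any finite data density in the PSB phase.

The upper bound in Eq.~(\ref{bounds}) is the point where the difference mode alone would destabilize the RG solution. It grows as $(1-q)^{-2}$, while the true threshold grows only as $(1-q)^{-1}$. The gain arises because learning $\bx_+$ reveals the sites on which $\bx_-$ is nonzero.

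This cooperation between the modes is also the obstacle to a proof. For a single binary spin, uniqueness of the positive fixed point follows from concavity of the overlap function~\cite{DAM}. Here each mode is a sparse variable that the other mode helps to locate, and such feedback could produce a jump. We control it through the effective coupling $\frac12\ln(A/B)$ between the two spins of the single-site posterior. At a fixed point this coupling has the same sign for the synapses and for the hidden neurons, because $P_h$ is generated by the same weights that carry the signal. We show that both modes can be active only if the sign is negative. A negative sign in turn makes the fixed point strictly stable. There is then no unstable branch with both modes active, and no jump.

For $K\ge3$ the feedback can win. Let $\Pi=I-\one\one^\top/K$, and give the student the additional observation $\sqrt\epsilon\,\bx\Pi$ in standard Gaussian noise. The PSB order parameter is
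\begin{equation}\label{delta}
\Delta(\alpha)=\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\frac1N\E\,\big|\langle\bx\rangle_\epsilon\Pi\big|^2 .
\end{equation}
Perfect recovery corresponds to $\Delta=(K-1)(1-q)$. For $K=2$, $\Delta=2m_-$ is continuous.

\textit{Theorem 2.}---Let $K\ge3$ and
\begin{equation}\label{window}
\frac1{(K-1)^2}<q<\frac1{K-1},
\end{equation}
and put $\alpha_1=e^{2(K-1)q\beta^2}$. There are positive constants $\beta_0,d_0,c,c'$, depending only on $K$ and $q$, such that the following holds for $\beta\ge\beta_0$.

(i) There is $\alpha_*\in(0,\alpha_1]$ with $\Delta=0$ for $\alpha<\alpha_*$ and $\Delta\ge d_0$ for $\alpha>\alpha_*$.

(ii) For $\alpha\ge\alpha_1$, every maximizer of $\Phi$ has $\tr(Q-\m)\le c'/\beta^2$, and $\Delta\ge(K-1)(1-q)-c'/\beta^2$.

(iii) For $\alpha\le e^{c\beta^2}\alpha_1$, the recursion~(\ref{se}) drives $\tr(\Pi\m)$ to zero from every $0\preceq\m\preceq Q$ with $\tr(\Pi\m)\le d_0$.

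Thus PSB is discontinuous, and the whole interval $[\alpha_1,e^{c\beta^2}\alpha_1]$ is hard. The window~(\ref{window}) has a simple meaning. At low temperature almost all samples have unanimous hidden neurons and say nothing about the differences between RFs. The useful samples have one dissenting neuron and occur with frequency of order $1/\alpha_1$. If $q<1/(K-1)$, a student who knows all the RFs recognizes these samples. If $q>1/(K-1)^2$, a student who knows only the sum of the RFs mistakes nearly all of them for unanimous ones. Both states of knowledge are then self-consistent. The window is empty for $K=2$. A change in the order of specialization with the number of hidden units is also known for supervised committee machines~\cite{Aubin}.

\textit{Summary.}---With two correlated hidden neurons, Bayes-optimal learning has exactly two transitions. They are continuous, they lie at Eqs.~(\ref{ac}) and~(\ref{psb}), and there is no hard phase. With any larger number of hidden neurons, an explicit range of correlations gives a jump and an exponentially wide hard phase at low temperature. Our statements about hardness concern the recursion~(\ref{se}); we do not prove a lower bound against all efficient algorithms. The prior-free student, and the full phase diagram for $K\ge3$, remain to be treated rigorously.

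\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}
\onecolumngrid
\section*{Supplemental Material}

\section*{A. Free energy of the model}

\textit{The single-site channel.}---Let $\Sigma$ be the covariance of $\nu$ and $C$ the posterior covariance. We use the standard derivative formulas for Gaussian channels~\cite{GSV,RPD}. For a symmetric direction $D$,
\begin{equation}\label{Sder}
\psi_\nu(S)=\tfrac12S\cdot\Sigma-I(w^*;S^{1/2}w^*+z),\qquad
\partial_D\psi_\nu=\tfrac12D\cdot\Gamma_\nu,\qquad
\partial_D\Gamma_\nu=\E[CDC],
\end{equation}
where $I(\cdot\,;\cdot)$ is the mutual information. By repeated Gaussian integration by parts, derivatives of all orders are averages of polynomials in posterior moments, so these functions are smooth up to the boundary of the cone. Our priors are centered and have full support, so $\Gamma_\nu(0)=0$ and $C\succ0$. It follows that $\psi_\nu$ is convex, that $\Gamma_\nu\preceq\Sigma$ preserves the matrix order, and that $\Gamma_\nu(S)\succ0$ for $S\succ0$. Both $\psi_\nu$ and $\tr\Gamma_\nu$ increase strictly when a nonzero $D\succeq0$ is added to $S$.

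The function $\psi_\nu^*$ is nonnegative and lower semicontinuous. By Eq.~(\ref{Sder}) it is infinite unless $\m\preceq\Sigma$, and $\psi^*_\nu(\Sigma)\le K\ln2$. Convexity gives
\begin{equation}\label{Sdual}
\psi_\nu(S)=\max_{\m\succeq0}\big[\tfrac12S\cdot\m-\psi_\nu^*(\m)\big],
\end{equation}
with the maximum attained at $\Gamma_\nu(S)$. If $\m$ is any maximizer, then $S$ attains the supremum that defines $\psi^*_\nu(\m)$. The first-order condition at $S$ gives
\begin{equation}\label{Skkt}
\m\preceq\Gamma_\nu(S),\qquad\text{with equality if }S\succ0.
\end{equation}

\textit{An enlarged model.}---Let $\bh$ be the $M\times K$ matrix of the teacher's hidden states, and $Q_h$ the covariance of $P_h$. Keep each entry $\sigma_i^a$ independently with probability $\theta$. In addition, observe
\[
\sqrt{\gamma/N}\,\bx\bx^\top,\qquad\sqrt{\gamma/M}\,\bh\bh^\top,\qquad\bx S_1^{1/2},\qquad\bh S_2^{1/2}
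\]
in independent standard Gaussian noise. Let $NI_N$ be the mutual information between $(\bx,\bh)$ and all the observations. The original model has $\theta=1$, $\gamma=0$ and $S_1=S_2=0$. Define
\[
W(\m,\n)=\tfrac12\big[\theta\alpha\beta^2\,\m\cdot\n+\gamma(|\m|^2+\alpha|\n|^2)+S_1\cdot\m+\alpha S_2\cdot\n\big].
\]

\textit{Lemma 1.}---For every $K$,
\begin{equation}\label{Sinfo}
\lim_{N\to\infty}I_N=W(Q,Q_h)-\max_{\m,\n\succeq0}\big[W(\m,\n)-\psi_0^*(\m)-\alpha\psi_h^*(\n)\big].
\end{equation}

\textit{Proof.} We first make the noise Gaussian. This is the channel universality of Refs.~\cite{LKZ,KXZ}, and we include the short argument. Given $(\bx,\bh)$, the entries $\sigma_i^a$ are independent with means $\tanh\phi_{ia}$, where $\phi_{ia}=\beta(\bx\bh^\top)_{ia}/\sqrt N=O(N^{-1/2})$. A spin of mean $s$ has entropy $\ln2-s^2/2+O(s^4)$. For any collection $\mathcal O$ of other observations, we therefore have
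\begin{equation}\label{Sentry}
I(\bx,\bh;\sigma_i^a\,|\,\mathcal O)=\tfrac12\E\operatorname{Var}(\phi_{ia}|\mathcal O)+O(N^{-2}),
\end{equation}
uniformly in $\mathcal O$. By the scalar case of Eq.~(\ref{Sder}), the same expansion holds for the observation $\phi_{ia}+z$. Replacing the $NM$ entries one at a time changes $NI_N$ by $O(1)$.

Next we make $\bh$ independent of $\bx$. Summing Eq.~(\ref{rbm}) over $\bs$ shows that, given $\bx$, the rows of $\bh$ are independent with law proportional to
\[
\prod_i\cosh\frac{\beta(\bx h)_i}{\sqrt N}=\exp\Big[\frac{\beta^2}{2N}h^\top\bx^\top\bx h+O(N^{-1})\Big].
\]
Since $\E|\bx^\top\bx/N-Q|=O(N^{-1/2})$, we can couple $\bh$ to a matrix $\bh'$, independent of $\bx$ and with independent rows of law $P_h$, so that on average $O(\sqrt N)$ rows differ. Use the same noise and erasures in both models. The list of differing rows, with both of their values, has entropy $O(\sqrt N\ln N)$. Conditioning on it changes either mutual information by at most that amount. Given the list, $\bh$ and $\bh'$ determine each other, and the observations coincide except for those involving a listed row. A row enters $O(N)$ observations of amplitude $O(N^{-1/2})$ and $O(1)$ observations of bounded amplitude, which together carry information $O(1)$. The replacement thus changes $I_N$ by $o(1)$.

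Finally, we use Theorem 1.1 of Chen, Mourrat and Xia~\cite{CMX}, which for tensors of order two reads as follows. Let $X$ be a random $n\times d$ matrix with entries in $[-1,1]$. Observe $XS^{1/2}$ and finitely many matrices $\sqrt{s/n}\,XA_lX^\top$ in independent standard Gaussian noise, and let $nF_n(s,S)$ be the log-likelihood ratio against pure noise. Assume that $\E F_n(0,\cdot)$ converges pointwise to a $C^1$ function $\psi$, and that $\E\sup|F_n-\E F_n|^2\to0$, with the supremum over any compact set of $(s,S)$. Then
\[
\lim_{n\to\infty}\E F_n(s,S)=\sup_{P\succeq0}\inf_{S'\succeq0}\Big[\tfrac12P\cdot(S-S')+\psi(S')+\frac s2\sum_l\tr(A_l^\top PA_lP)\Big].
\]

Take the block-diagonal matrix $X=\diag(\bx,\bh')$, with $n=N+M$ and $S=\diag(S_1,S_2)$. Take three matrices $A_l$, each with one nonzero block proportional to the identity, which produce $\bx\bh'^\top$, $\bx\bx^\top$ and $\bh'\bh'^\top$. Replacing $M/N$ by $\alpha$ in their coefficients costs $o(1)$, since $\E F_n$ is uniformly Lipschitz in the signal strengths. The first hypothesis holds with $(1+\alpha)\psi=\psi_0+\alpha\psi_h$, evaluated on the two diagonal blocks. For the second, the Gaussian Poincar\'e inequality for the noise and the Efron--Stein inequality for the independent bounded rows give $\operatorname{Var}F_n=O(1/n)$. Moreover, $F_n$ is locally Lipschitz in $(\sqrt s,S^{1/2})$, with a constant controlled by the operator norms of the noise matrices divided by $\sqrt n$. These are bounded in $L^2$, so a finite net gives uniformity.

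In the variational formula, the off-diagonal block of $P$ enters only through $P\cdot S'$. Restricting to block-diagonal $S'$ shows that deleting this block cannot lower the infimum. We may thus take $P=\diag(\m,\alpha\n)/(1+\alpha)$, and $(1+\alpha)\lim\E F_n$ is the maximum in Eq.~(\ref{Sinfo}). The mutual information of a Gaussian channel is half the mean signal energy minus the mean log-likelihood ratio. The former is $NW(Q,Q_h)+o(N)$, which proves the lemma. $\square$

In the original model, $\E\ln[2^{NM}P(\D)]=\frac12\sum_{ia}\E\phi_{ia}^2-NI_N+O(1)$. This proves Eq.~(\ref{free}). By Eqs.~(\ref{Sdual}) and~(\ref{Skkt}), every maximizer of $\Phi$ satisfies
\begin{equation}\label{Ssub}
\n\preceq\Gamma_h(\beta^2\m),\qquad\m\preceq\Gamma_0(\alpha\beta^2\n)\preceq\T(\m)\preceq Q,
\end{equation}
and its component $\m$ attains
\begin{equation}\label{SF}
F(\alpha)=\max_{\m\succeq0}\big[\alpha\psi_h(\beta^2\m)-\psi_0^*(\m)\big].
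\end{equation}

We shall also differentiate Eq.~(\ref{Sinfo}). The function $I_N$ is concave in each of $\gamma,S_1,S_2$, and its derivatives are half the corresponding mean square errors divided by $N$~\cite{GSV,RPD}. It is concave in $\theta$ as well. Indeed, $N\partial_\theta I_N$ is the sum over $i,a$ of the left side of Eq.~(\ref{Sentry}), with $\mathcal O$ all the other retained observations, and each term decreases when $\mathcal O$ grows. One-sided derivatives of the maximum in Eq.~(\ref{Sinfo}) are given by the envelope theorem, as extreme values of the derivative of $W$ over the maximizers. In particular, the choice $S_1=\epsilon\Pi$ gives
\begin{equation}\label{SDelta}
\Delta(\alpha)=\max\{\tr(\Pi\m):(\m,\n)\text{ maximizes }\Phi\}.
\end{equation}

\section*{B. Inequalities for the two-spin channel}

Let $K=2$ and $L=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. A pair of spins equals $Lw$ with $w\in\{\pm e_+,\pm e_-\}$, where $e_\pm$ are the coordinate vectors. Each of $\pm e_j$ has probability $\nu_j/2$, with $\nu=p$ for the synapses and $\nu=\pi$ for the hidden neurons. In both cases $\nu_+>1/2$.

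If $w$ is observed with $S=\diag(a,b)$, the two fields acting on it have the law of $(x,y)$ in Eq.~(\ref{gam}), reweighted by $Z$. The posterior mean and covariance are the gradient and the Hessian of $\ln Z$ in $(x,y)$. The matrix $\E\langle w\rangle\langle w\rangle^\top$ is diagonal by parity, with entries $\Gamma_\pm$. Since $L^2=2I$, the map $\T$ preserves the matrices $L\diag(m_+,m_-)L$ and acts on them as in Eq.~(\ref{fp}).

We drop the superscript $\nu$ and set
\[
k=A/B,\qquad G_+=\Gamma_+/a,\qquad G_-=\Gamma_-/b,\qquad H=\frac{\partial(\Gamma_+,\Gamma_-)}{\partial(a,b)}.
\]
The gains $G_\pm$ extend to smooth positive functions on $a,b\ge0$. By Eq.~(\ref{Sder}), $H_{ij}=\E C_{ij}^2$, so $H$ is symmetric with nonnegative entries.

\textit{Lemma 2.}---Let $1/2<\nu_+<1$ and $a,b\ge0$.

(a) $\nu_+-\nu_--\Gamma_++\Gamma_-$ has the sign of $k-1$.

(b) If $k\ge1$, then $G_+>G_-$.

(c) If $k\le1$ and $b>0$, then $H_{--}+H_{+-}<G_-$.

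(d) If $a>0$, then $H_{++}+H_{+-}<G_+$.

(e) At $b=0$ we have $H_{+-}=0$, $G_-=\chi_\nu(a)$ and $\partial_bG_-<0$. The function $\chi_\nu$ is nondecreasing, with $\chi_\nu(0)=\nu_-^2<\chi_\nu(a)<\nu_-$ for $a>0$. Also $G_+(a,0)=\nu_+^2-\nu_+^3a+O(a^2)$.

\textit{Proof of (a).} We have $A^2\sinh^2x-B^2\sinh^2y=(A\cosh x-B\cosh y)Z-(A^2-B^2)$. Hence
\[
\Gamma_+-\Gamma_-=\nu_+-\nu_--(A^2-B^2)\,\E_0Z^{-1}.
\]

\textit{Proof of (b).} Let $\tilde\E_b$ average over $y$ with density proportional to $y\sinh y\,e^{-y^2/2b}$, with $y=0$ if $b=0$. Since $\E_0[y\sinh y]=be^{b/2}$,
\begin{equation}\label{SU}
G_-=\nu_-U_k(a,b),\qquad G_+=\nu_+U_{1/k}(b,a),\qquad
U_k(a,b)=\tilde\E_b\Big[\frac{\sinh y}{y}\,\E_z\frac1{\cosh y+k\cosh(\sqrt a\,z)}\Big].
\end{equation}
As $U_k$ decreases in $k$, for $k\ge1$ it suffices to prove $\nu_+U_1(b,a)>\nu_-U_1(a,b)$.

Let $\omega$ be uniform on $[-1,1]$. Direct integration gives
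\[
\frac{\sinh y}{y(\cosh y+\cosh x)}=\frac12\E_\omega\sech^2\frac{x+\omega y}2,\qquad
\tilde\E_b\E_\omega e^{s\omega y}=e^{bs^2/2}\,\frac{\sinh bs}{bs}.
\]
The second identity says that $\omega y$ has the law of $\sqrt b\,z+b\omega$. Therefore
\begin{equation}\label{SU1}
U_1(a,b)=\frac12\E\sech^2\frac{\sqrt{a+b}\,z+b\omega}{2}\le\frac12 .
\end{equation}
A Gaussian convolution of $\sech^2$ is even and decreases on the positive axis. For $a\le b$ this gives $U_1(b,a)\ge U_1(a,b)$, which suffices because $\nu_+>\nu_-$.

For $a>b$, the identity used in (a) and the bound~(\ref{SU1}) give
\[
ae^{a/2}U_1(b,a)-be^{b/2}U_1(a,b)=e^{a/2}-e^{b/2}>\tfrac12(a-b)e^{b/2}\ge(a-b)e^{b/2}U_1(a,b).
\]
Thus $e^{a/2}U_1(b,a)>e^{b/2}U_1(a,b)$. Multiplying the two sides by $A$ and $B\le A$, respectively, proves the claim.

\textit{Proof of (c).} We have $H_{--}+H_{+-}=G_-+b(\partial_a+\partial_b)G_-$, and $k$ is constant in the direction $(1,1)$. At fixed $k$, Eq.~(\ref{SU}) gives $\partial_aU_k<0$, including at $a=0$. It remains to show that $U_k$ is nonincreasing in $b$ at fixed $k\le1$. The law of $|y|$ under $\tilde\E_b$ increases stochastically with $b$, because its likelihood ratio is monotone. It is therefore enough to show that
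\[
g(y)=\frac{\sinh y}y\,\varphi(\cosh y),\qquad\varphi(c)=\E_0\frac1{c+k\cosh x},
\]
is nonincreasing for $y>0$.

For $c\ge1$, let $\mathcal E(c)$ be the mean of $c/(c+\cosh x)$ under the density on $\mathbb R$ proportional to $1/(c+\cosh x)$. Differentiating $\int_{\mathbb R}dx/(\cosh y+\cosh x)=2y/\sinh y$ gives
\[
\mathcal E(\cosh y)=\coth y\,\Big(\coth y-\frac1y\Big)=1-2\,\frac{\sinh s-s}{s(\cosh s-1)},\qquad s=2y.
\]
In the last fraction, the coefficients of $s^{2j+1}$ in the numerator and the denominator are positive and have the decreasing ratio $1/(2j+1)$. The fraction therefore decreases, and $\mathcal E$ increases.

Now $-c\varphi'(c)/\varphi(c)$ is the mean of $c/(c+k\cosh x)$ under the density proportional to $e^{-x^2/2a}/(c+k\cosh x)$, or its value at $x=0$ if $a=0$. Both the averaged function and the Gaussian factor decrease in $|x|$. By Chebyshev's association inequality, removing the Gaussian factor lowers the mean. Hence $-c\varphi'/\varphi\ge\mathcal E(c/k)\ge\mathcal E(c)$. With $c=\cosh y$ we conclude that
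\[
(\ln g)'(y)=\tanh y\,\big[\mathcal E(c)+c\varphi'(c)/\varphi(c)\big]\le0 .
\]

\textit{Proof of (d).} The proof of (c) did not use $\nu_+>\nu_-$, so exchanging the two modes proves (d) for $k\ge1$. Suppose $k<1$. Put $c=\cosh x$, $v=k^{-1}\cosh y\ge1$ and $\zeta=(c+v)^{-2}\le1/4$. Then
\[
C_{++}=\frac{1+cv}{(c+v)^2}\le\zeta+\frac14\le\frac12,\qquad
C_{+-}^2=\frac{(c^2-1)(v^2-k^{-2})}{(c+v)^4}\le\frac{(c^2-1)(v^2-1)}{(c+v)^4}=C_{++}^2-\zeta .
\]
It follows that $C_{++}^2+C_{+-}^2\le2C_{++}(\zeta+\frac14)-\zeta\le\frac12C_{++}$. Comparing the posterior mean of $w_+$ with its best linear estimate gives, for any $k$,
\begin{equation}\label{Slin}
\E C_{++}=\nu_+-\Gamma_+\le\frac{\nu_+}{1+a\nu_+},\qquad G_+\ge\frac{\nu_+^2}{1+a\nu_+}.
\end{equation}
Hence $H_{++}+H_{+-}\le\frac12\E C_{++}\le G_+/(2\nu_+)<G_+$.

\textit{Proof of (e).} At $b=0$ we have $C_{+-}=0$. Let $\rho$ be the probability of $w=\pm e_-$ given the first field alone. It lies in $(0,1)$, has mean $\nu_-$, and is not constant if $a>0$. Conditioning on that field gives
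\[
\Gamma_-=\E\,\frac{\rho^2e^{-b}\sinh^2(\sqrt b\,z)}{1-\rho+\rho e^{-b/2}\cosh(\sqrt b\,z)}=b\,\E\rho^2-b^2\,\E\rho^3+O(b^3),
\]
and $\E\rho^2=\chi_\nu(a)$. This yields the bounds on $\chi_\nu$ and the sign of $\partial_bG_-$. Monotonicity of $\chi_\nu$ follows from $\partial_a\Gamma_-\ge0$. The same expansion with the modes exchanged gives the last statement. $\square$

\section*{C. Derivation of the two thresholds and of the attracting fixed point}

We view $\T$ as an order-preserving map of the quadrant $m_\pm\ge0$. Its components and its Jacobian are
\[
\T_\pm=m_\pm\Lambda_\pm,\qquad\Lambda_\pm=\alpha\lambda^2G^p_\pm G^\pi_\pm,\qquad J=\alpha\lambda^2H^pH^\pi,
\]
with the arguments of Eq.~(\ref{fp}). Note that $\Lambda_+(0,0)=\alpha\lambda^2p_+^2\pi_+^2=\alpha/\alpha_c$. Since $\T_\pm\le p_\pm$, the orbit of $(p_+,p_-)$ decreases to the largest fixed point.

\textit{The RG phase.}---For $a>0$, Lemma 2(b) gives $G_-(a,a)<G_+(a,a)$, and Lemma 2(d) gives $G_+(a,a)<G_+(0,0)=\nu_+^2$. By monotonicity, $\max(\T_+,\T_-)<(\alpha/\alpha_c)\max(m_+,m_-)$ away from the origin. For $\alpha\le\alpha_c$ the origin is therefore the only fixed point, and all orbits converge to it. From now on $\alpha>\alpha_c$.

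\textit{The sign relation.}---Consider a fixed point at which $\Lambda_+=\Lambda_-=1$. Every fixed point with $m_\pm>0$ is of this kind. Since $\pi_+/\pi_-=e^{2\beta^2q}$, the ratio $k$ of the hidden layer is
\[
k^\pi=\exp\big[2\beta^2(q-m_++m_-)\big].
\]
Lemma 2(a), applied to the synapses, shows that this exponent has the sign of $k^p-1$. Thus either both ratios are at least $1$, or both are less than $1$. In the first case Lemma 2(b) would give $\Lambda_+>\Lambda_-$. Consequently
\begin{equation}\label{Ssign}
k^p<1,\qquad k^\pi<1,\qquad\text{and hence}\qquad n_+>n_-,\qquad m_+-m_->q.
\end{equation}

Suppose in addition that $m_\pm>0$, and write $G=\diag(G_+,G_-)$. Parts (c) and (d) of Lemma 2 now apply to both layers. They show that $G\pm H$ are strictly diagonally dominant, so $\tilde H=G^{-1/2}HG^{-1/2}$ has operator norm less than $1$. Because $\alpha\lambda^2G^pG^\pi=I$, we have $J=(G^p)^{1/2}\tilde H^p\tilde H^\pi(G^p)^{-1/2}$. Its spectral radius is less than $1$, and so
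\begin{equation}\label{Sdet}
\det(I-J)>0\quad\text{at every fixed point with }m_\pm>0.
\end{equation}

\textit{Elimination of the common mode.}---At any point with $m_+>0$, Lemma 2(d) gives
\[
J_{++}\le\alpha\lambda^2(H^p_{++}+H^p_{+-})(H^\pi_{++}+H^\pi_{+-})<\Lambda_+ .
\]
Hence $\partial\Lambda_+/\partial m_+=(J_{++}-\Lambda_+)/m_+<0$. Moreover, $\Lambda_+$ is nondecreasing in $m_-$, exceeds $1$ at $m_+=0$, and tends to zero as $m_+\to\infty$. For each $y\ge0$, the equation $\Lambda_+(x,y)=1$ therefore has a unique root $x(y)>0$. It is smooth, with $x'=J_{+-}/(1-J_{++})$, and $x(0)=m^0$.

Set $\ell(y)=\Lambda_-(x(y),y)$. The fixed points with $m_\pm>0$ correspond to the positive roots of $\ell=1$. At each of them, Eq.~(\ref{Sdet}) gives
\[
y\,\ell'(y)=J_{--}-1+\frac{J_{-+}J_{+-}}{1-J_{++}}=-\frac{\det(I-J)}{1-J_{++}}<0 .
\]
At $y=0$, Lemma 2(e) shows that $x$ and $n_+$ have zero derivative in $y$, while both gains $G_-$ have negative derivative. Hence $\ell'(0)<0$. Finally, $\ell\to0$ as $y\to\infty$. The function $\ell$ can thus cross the level $1$ only downwards. A positive root exists if and only if $\ell(0)>1$, and it is then unique.

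\textit{The PSB threshold.}---The number $\ell(0)$ is the left side of Eq.~(\ref{psb}). The quantities $m^0$ and $n^0$ are nondecreasing in $\alpha$, and $\chi_\nu$ is nondecreasing. Hence $\partial_\alpha\ell(0)\ge\ell(0)/\alpha>0$ and $\ell(0)\to\infty$ as $\alpha\to\infty$. Expanding $\Lambda_+(m^0,0)=1$ with Lemma 2(e) gives
\begin{equation}\label{Sonset}
m^0=\frac{p_+}{1+\lambda p_+\pi_+}\Big(\frac\alpha{\alpha_c}-1\Big)+O\big((\alpha-\alpha_c)^2\big).
\end{equation}
As $\alpha\downarrow\alpha_c$, it follows that $\ell(0)\to(p_-\pi_-)^2/(p_+\pi_+)^2<1$. So $\aP$ exists and is unique. The largest fixed point is $(m^0,0)$ for $\alpha_c<\alpha\le\aP$, and it is the unique fixed point with $m_\pm>0$ for $\alpha>\aP$.

At $\aP$ we have $\ell'(0)<0<\partial_\alpha\ell(0)$. The implicit function theorem and uniqueness give
\[
m_-=\frac{\partial_\alpha\ell(0)}{|\ell'(0)|}\,(\alpha-\aP)+O\big((\alpha-\aP)^2\big),\qquad\alpha\downarrow\aP .
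\]
Together with $m_+=x(m_-)$ and Eq.~(\ref{Sonset}), this proves continuity and linear onset at both thresholds. The integrals in Eq.~(\ref{gam}) are analytic for $a,b>0$, and in $a>0$ when $b=0$, because $\operatorname{Re}Z$ stays bounded away from zero for nearby complex parameters. The analytic implicit function theorem applies in the SSB phase since $J_{++}<1$, and in the PSB phase by Eq.~(\ref{Sdet}). This proves Theorem 1(i).

\textit{Global convergence.}---Start from a point with $m_\pm>0$. After one step the orbit lies below that of $(p_+,p_-)$, so its upper limit is at most the largest fixed point. It also lies above the orbit of $(m_+,0)$, which converges to $(m^0,0)$. This settles the case $\alpha\le\aP$.

For $\alpha>\aP$, choose $x<m^0$ so close to $m^0$ that $\Lambda_\pm(x,y)>1$ for all small $y\ge0$. Some iterate dominates such a point $(x,y)$ with $y>0$. The orbit of $(x,y)$ increases to a fixed point with both components positive, which must be the largest one. Convergence follows.

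A general positive definite matrix lies between two positive multiples of the identity, and these correspond to points with $m_+=m_->0$. Since $\T$ preserves the matrix order, its orbit also converges to $\m_*$.

\textit{Proof of Theorem 1(iv).}---The inequality $r>q$ is Eq.~(\ref{Ssign}), which also applies at $\aP$. Equation~(\ref{bounds}) follows from Eq.~(\ref{psb}) and $\nu_-^2<\chi_\nu<\nu_-$.

Now let $q\to1$ with $\alpha=\aP$, and put $a=\alpha\lambda n^0$. Equation~(\ref{Slin}) gives $1=\Lambda_+\ge\alpha\lambda^2/[(4+2a)(4+2\lambda)]$. By the lower bound in Eq.~(\ref{bounds}), $a$ is then eventually at least a positive constant times $1/p_-$. Therefore $\chi_p(a)/p_-\to1$ by dominated convergence, and $m^0\to1$ by Eq.~(\ref{Slin}). Then $k^\pi\to1$, and
\[
\chi_\pi(\lambda m^0)\to\frac{1-\tanh\beta^2}{2}\,\E\frac1{1+\cosh2\beta z}=\frac{1-\tanh\beta^2}4\,\E\sech^2(\beta z).
\]
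Substituting in Eq.~(\ref{psb}) gives Eq.~(\ref{asym}).

\section*{D. Concentration of the order parameters}

\textit{Uniqueness of the maximizer.}---Put $\n_*=\Gamma_h(\beta^2\m_*)$. Iterating Eq.~(\ref{Ssub}) shows that every maximizer of $\Phi$ has $\m\preceq\m_*$ and $\n\preceq\n_*$. Now take $\theta=1$, $\gamma=0$ and $S_1=S_2=\epsilon I$ in Eq.~(\ref{Sinfo}). By Eq.~(\ref{Skkt}), a maximizer of this perturbed problem satisfies
\[
\m=\Gamma_0(\alpha\beta^2\n+\epsilon I),\qquad\n=\Gamma_h(\beta^2\m+\epsilon I).
\]
Hence $\m\succ0$ and $\m\succeq\T(\m)$, and global convergence gives $\m\succeq\m_*$. As $\epsilon\to0$, limit points of these maximizers maximize $\Phi$. It follows that $\m_*$ attains the maximum in Eq.~(\ref{SF}).

The function $F$ is convex in $\alpha$, and every maximizer $\m$ supplies a subgradient $\psi_h(\beta^2\m)$. The subgradient $\psi_h(\beta^2\m_*)$ is continuous in $\alpha$ by Theorem 1(i), so $F$ is differentiable. All maximizers therefore have the same value of $\psi_h$. Since $\m\preceq\m_*$, strict monotonicity forces $\m=\m_*$. Then $\Gamma_0(\alpha\beta^2\n)\succeq\m_*=\Gamma_0(\alpha\beta^2\n_*)$ forces $\n=\n_*$. This completes Theorem 1(ii).

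\textit{Overlaps with a small field.}---Let $\langle\cdot\rangle_\epsilon$ now denote the posterior given $\D$ and the side observations with $S_1=S_2=\epsilon I$. Write $X\approx Y$ if $\lim_{\epsilon\to0}\limsup_N\E|X-Y|^2=0$. All the quantities below have bounded norm, so this relation is preserved by sums, products and conditional averages.

For two replicas, put $R=\bx^{(1)\top}\bx^{(2)}/N$ and $R_h=\bh^{(1)\top}\bh^{(2)}/M$. The maximizers in Eq.~(\ref{Sinfo}) tend to $(\m_*,\n_*)$ as $\epsilon\to0$. By concavity, the derivatives in $S_1,S_2$ at the interior point $\epsilon I$ give $\E\langle R\rangle_\epsilon\approx\m_*$ and $\E\langle R_h\rangle_\epsilon\approx\n_*$. The right derivative in $\gamma$ at $\gamma=0$ gives
\[
\limsup_{\epsilon\to0}\limsup_{N\to\infty}\E\langle|R|^2+\alpha|R_h|^2\rangle_\epsilon\le|\m_*|^2+\alpha|\n_*|^2 .
\]
Therefore $R\approx\m_*$ and $R_h\approx\n_*$.

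Pass to the variables $u=\bx L/(2\sqrt N)$ and $v=\bh L/(2\sqrt M)$, whose columns are $u_\pm=\bx_\pm/\sqrt N$ and $v_\pm$. Let $\hat u=\langle u\rangle_\epsilon$ and $\hat v=\langle v\rangle_\epsilon$. The teacher is itself a replica, so averaging over one or both replicas gives
\begin{equation}\label{Sov}
u^{(1)\top}u^{(2)}\approx u^\top\hat u\approx\hat u^\top\hat u\approx\diag(m_+,m_-),
\end{equation}
and likewise for $v$ with $n_\pm$. The squared norm of the posterior covariance of $u_j$ is $\langle[(u_j^{(1)}-\hat u_j)\cdot(u_j^{(2)}-\hat u_j)]^2\rangle_\epsilon\approx0$. Hence
\begin{equation}\label{Stest}
\bm e\cdot u_j\approx\bm e\cdot\hat u_j
\end{equation}
uniformly over vectors $|\bm e|\le1$ that are independent of $u$ given the data and the side observations.

\textit{Removal of the field.}---Let $X_\epsilon=\langle uv^\top\rangle_\epsilon$, $X_0=\E[uv^\top|\D]$ and $\mu_j=m_jn_j$. By Eq.~(\ref{Sov}), each of $|X_\epsilon|^2$, $X_\epsilon\cdot\hat u\hat v^\top$ and $|\hat u\hat v^\top|^2$ is $\approx\mu_++\mu_-$. Thus $X_\epsilon\approx\hat u\hat v^\top$.

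In the original model, Eq.~(\ref{Sentry}) and the fact that conditioning lowers the mean variance give
\[
\partial_\theta I_N\big|_{\theta=1}\ge\tfrac12\alpha\beta^2\big[Q\cdot Q_h-4\E|X_0|^2\big]-o(1).
\]
By concavity, the upper limit of the left side is at most the left derivative of Eq.~(\ref{Sinfo}) at $\theta=1$, which is $\frac12\alpha\beta^2[Q\cdot Q_h-4(\mu_++\mu_-)]$. So $\liminf_N\E|X_0|^2\ge\mu_++\mu_-$. Since $\E|X_\epsilon-X_0|^2=\E|X_\epsilon|^2-\E|X_0|^2$, we obtain $X_0\approx\hat u\hat v^\top$. It follows that
\[
X_0X_0^\top\approx\sum_{j=\pm}n_j\,\hat u_j\hat u_j^\top,\qquad
(X_0X_0^\top)^2\approx\sum_{j=\pm}\mu_jn_j\,\hat u_j\hat u_j^\top .
\]
If $m_->0$, then $\mu_+>\mu_->0$ by Eq.~(\ref{Ssign}), and these two relations can be solved for $\hat u_\pm\hat u_\pm^\top$. If $m_j=0$, then $\hat u_j\approx0$, and the first relation suffices. In every case $\hat u_j\hat u_j^\top\approx Y_j$ for a symmetric matrix $Y_j$ that depends on $\D$ alone.

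Let $(u',\hat u')$ be an independent copy of $(u,\hat u)$ given $\D$, so that $u'$ is a sample from the original posterior. Applying Eq.~(\ref{Stest}) to each copy gives
\[
(u_i\cdot u_j')^2\approx(\hat u_i\cdot\hat u_j')^2\approx Y_i\cdot Y_j\approx(\hat u_i\cdot\hat u_j)^2\approx m_j^2\,\delta_{ij}.
\]
The left side does not depend on $\epsilon$. Thus $\bx^\top\bx'/N=Lu^\top u'L$ approaches in probability the set of matrices $L\diag(\pm m_+,\pm m_-)L$. These are the images of $\m_*$ under reversal and exchange.

Finally, Eq.~(\ref{Stest}) and $|\hat u_j|^2\approx m_j$ give the upper bound in Eq.~(\ref{opt}). A leading unit eigenvector $\bm e$ of $Y_j$ attains it, because $(\bm e\cdot\hat u_j)^2\approx\bm e^\top Y_j\bm e\approx m_j$. This proves Theorem 1(iii).

\section*{E. A low-temperature analysis of three or more hidden neurons}

Assume Eq.~(\ref{window}). The positive constants $c_1,c_2,\dots$ depend only on $K$ and $q$. Write $d(\m)=\tr(\Pi\m)$, $\eta=1/\alpha_1$ and $s(h)=\one\cdot h$. Since $P_h(h)\propto e^{\beta^2qs(h)^2/2}$,
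\begin{equation}\label{Srare}
2^{-K}\eta\le P_h(h)\le\eta\quad\text{if }|s(h)|=K-2,\qquad
P_h(h)\le\eta e^{-2q\beta^2}\quad\text{if }|s(h)|<K-2 .
\end{equation}

\textit{Decoding a sample with one dissenting neuron.}---Fix a true state $h^*$ with $s(h^*)=K-2$; the case $s(h^*)=2-K$ follows by reversal. In the single-site channel with $S=\beta^2V$, the posterior weight of $h$ is proportional to $\exp[\beta^2g_V(h)+\beta h^\top V^{1/2}z]$, where
\[
g_V(h)=\tfrac12h^\top(Q-V)h+h^\top Vh^* .
\]
Suppose that $g_{V_0}$ has a unique maximizer $h_0$. The gap persists for $V\succeq0$ in a neighborhood of $V_0$ that does not depend on $\beta$. A Gaussian tail bound for $z$ then shows that, uniformly in this neighborhood, the expected posterior probability of $h\ne h_0$ is at most $c_1e^{-c_2\beta^2}$. We use this twice.

First take $V_0=Q$, so that $g_Q(h)=h^\top Qh^*$. The component $(Qh^*)_\mu=(1-q)h^*_\mu+q(K-2)$ has the sign of $h^*_\mu$, because $q<1/(K-1)$. Hence $h_0=h^*$.

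Next take $V_0=\kappa\one\one^\top$ with $\kappa=q+(1-q)/K$, which is the part of $Q$ along $\one$. Up to a constant, $g_{V_0}(h)=\kappa(K-2)s-(1-q)s^2/(2K)$ with $s=s(h)$. For $s\le K-2$,
\[
g_{V_0}(\one)-g_{V_0}(h)=(K-s)\Big[\kappa(K-2)-\frac{(1-q)(K+s)}{2K}\Big]\ge(K-s)\,\frac{q(K-1)^2-1}{K}>0 .
\]
Hence $h_0=\one$.

Fix $\delta\in(0,1)$ so small that the first estimate holds at $V=(1-\delta)Q$, and the second at $V_b=(1+\delta)\kappa\one\one^\top+b\Pi$ for all $0\le b\le\delta$. Put $d_0=\delta^2/(1+\delta)$.

\textit{Stability of the symmetric state.}---For any permutation-invariant prior $\nu$ and $S=a\one\one^\top+b\Pi$, the matrix $\Gamma_\nu(S)$ has the same form as $S$, and $d(\Gamma_\nu)=0$ at $b=0$. Let $\rho$ be the posterior probability that $w\ne\pm\one$. Then $\tr(\Pi C)\le\langle|\Pi w|^2\rangle\le K\rho$, and Eq.~(\ref{Sder}) gives
\begin{equation}\label{Sslope}
\partial_b\,d(\Gamma_\nu)=\E\tr(\Pi C\Pi C)\le K^2\,\E\rho^2=K^2\,\E\big[\rho\,;\,w^*\ne\pm\one\big].
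\end{equation}
For the hidden layer at $S=\beta^2V_b$ with $b\le\delta$, Eq.~(\ref{Srare}) and the second decoding estimate bound the last expectation by $c_3\eta e^{-c_4\beta^2}$. Integration gives
\[
d\big(\Gamma_h(\beta^2V_b)\big)\le K^2c_3\,\beta^2b\,\eta e^{-c_4\beta^2}.
\]

Let $0\preceq\m\preceq Q$ with $d(\m)\le d_0$. The Cauchy--Schwarz inequality for the quadratic form $\m$ gives
\[
\m\preceq(1+\delta)(I-\Pi)\m(I-\Pi)+(1+\delta^{-1})\Pi\m\Pi\preceq V_b,\qquad b=(1+\delta^{-1})\,d(\m)\le\delta .
\]
Thus $\T(\m)\preceq\T(V_b)$. Applying Eq.~(\ref{Sslope}) to the synapses, with $\rho\le1$, we find
\begin{equation}\label{Scontr}
d(\T(\m))\le K^2\alpha\beta^2\,d\big(\Gamma_h(\beta^2V_b)\big)\le c_5\,\alpha\eta\,\beta^4e^{-c_4\beta^2}\,d(\m)\le\tfrac12d(\m).
\end{equation}
The last step holds for $\alpha\le e^{c\beta^2}\alpha_1$ with $c=c_4/2$, once $\beta$ is large. Since $\T(\m)\preceq Q$, the estimate can be iterated. This proves Theorem 2(iii).

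\textit{Optimality of the specialized state.}---The $K$ states with $s(h^*)=K-2$ satisfy $\sum h^*h^{*\top}=4I+(K-4)\one\one^\top\succeq I$. Keep only their contribution to $\Gamma_h$. The first decoding estimate and Eq.~(\ref{Srare}) give, for large $\beta$,
\[
\Gamma_h\big((1-\delta)\beta^2Q\big)\succeq2^{-K-1}\eta\,I .
\]
Let $\m$ attain the maximum in Eq.~(\ref{SF}), and compare it with $Q$. We have $\psi_0^*(Q)\le K\ln2$ and $\psi_0^*(\m)\ge0$. Also $Q-\tau(Q-\m)\succeq(1-\delta)Q$ for $0\le\tau\le\delta$. Therefore
\[
K\ln2\ge\alpha\big[\psi_h(\beta^2Q)-\psi_h(\beta^2\m)\big]
=\frac{\alpha\beta^2}2\int_0^1(Q-\m)\cdot\Gamma_h\big(\beta^2[Q-\tau(Q-\m)]\big)\,d\tau
\ge2^{-K-2}\delta\,\alpha\eta\beta^2\tr(Q-\m).
\]
For $\alpha\ge\alpha_1$, this and Eq.~(\ref{SDelta}) prove Theorem 2(ii), with $c'=2^{K+2}K\ln2/\delta$.

\textit{The jump.}---Every maximizer satisfies $d(\m)\le d(\T(\m))$ by Eq.~(\ref{Ssub}). For $\alpha\le e^{c\beta^2}\alpha_1$, Eq.~(\ref{Scontr}) then excludes $0<d(\m)\le d_0$, so $\Delta\notin(0,d_0]$. For small $\alpha$, we have $\m\preceq\Gamma_0(\alpha\beta^2Q_h)\to0$, and hence $\Delta=0$. For large $\beta$, part (ii) gives $\Delta(\alpha_1)>0$. Finally, $\Delta$ is nondecreasing in $\alpha$ by its definition~(\ref{delta}), because additional samples cannot lower the mean square of a posterior mean. Theorem 2(i) follows with $\alpha_*=\sup\{\alpha:\Delta(\alpha)=0\}$. $\square$

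\end{document}
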